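# A first-moment proof of the accessibility threshold on the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Martinsson's theorem on accessibility percolation in the unoriented hypercube, without his restriction on the distance between the endpoints. At most one accessible path has no "shortcut", and a union bound shows that a suitably regular accessible path has no shortcut with probability at least 1/10. The proof needs no second moment, branching process or correlation inequality. The only quoted tool is Chernoff's bound.

## 1. Introduction

Give the vertices of the hypercube $Q_n=\{0,1\}^n$ independent fitnesses $\omega(w)$, uniform on $[0,1]$. Edges are undirected, and $|a-b|$ denotes Hamming distance. A path is *accessible* if fitness strictly increases along it.

Fix $v\ne0$ and make it the global maximum by resetting $\omega(v)=1$. Let $X$ be the number of accessible paths from $0$ to $v$, and write $\mathbb P^\alpha$ for probability given $\omega(0)=\alpha$.

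Put $\vartheta(0)=0$, and for $x\in(0,1]$ let $\vartheta(x)$ be the positive solution of
$$(\sinh\vartheta)^x(\cosh\vartheta)^{1-x}=1 .$$
This equation says $x=\ln\cosh\vartheta/\ln\coth\vartheta$, so $\vartheta$ is continuous and increasing on $[0,1]$. We have $\vartheta(1/2)=\frac12\ln(2+\sqrt5)$ and $\vartheta(1)=\ln(1+\sqrt2)<0.89$.

**Theorem.** *Let $v=v_n\neq0$ satisfy $|v|/n\to x\in[0,1]$. For fixed $\alpha\in[0,1]$,*
$$\lim_{n\to\infty}\mathbb P^\alpha(X\ge1)=\begin{cases}0&\text{if }\alpha>1-\vartheta(x),\\ 1&\text{if }\alpha<1-\vartheta(x).\end{cases}$$
*Consequently $\mathbb P(X\ge1)\to1-\vartheta(x)$. For $v=(1,\dots,1)$ this limit is $1-\ln(1+\sqrt2)$. If $v$ is uniformly random, then $\mathbb P(X\ge1)\to1-\frac12\ln(2+\sqrt5)$.*

### Previous results

Berestycki, Brunet and Shi [1] proved the case $\alpha>1-\vartheta(x)$ and conjectured the rest.

Martinsson [7, Theorem 1.3] proved the theorem for $x\ge0.002$. He passes to first-passage site percolation, couples it to a branching process, and estimates sums over the possible genealogies of colliding particles. The final range of $x$ is determined numerically.

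Li [6] independently treated $|v|=\lfloor xn\rfloor$ for every $x\in(0,1]$, and also located the critical window, of width $1/n$. This is the sharpest result known. Its proof is a long second-moment argument over paths satisfying distance constraints on several scales, with the antipodal and general cases treated separately.

Proofs for the analogous model with edge weights are given in [5, 8, 9]. Schmiegelt and Krug [10] adapted the method of [9] to accessibility on Cartesian powers. For a large class of such graphs they show that the probability stays bounded away from zero above the threshold.

### What is new

The contribution is the proof. It rests on four simplifications.

1. We forbid any coordinate to flip twice within a short time. The coordinates remain independent, and every short piece of the walk is automatically a geodesic.
2. The expected number of shortcuts of a good path is then at most $\vartheta(x)+o(1)$. Since this is less than $1$, a union bound replaces the second moment and the branching process.
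3. Comparing the typical displacement of the walk with the critical one reduces to the convexity of $\ln(1+y^2)$ on $[0,1]$, for all $x>0$ at once.
4. We repeat an amplification step $n^{0.2}$ times. The main estimate may therefore lose a factor $e^{O(n^{0.1})}$, and the ends of the path need no separate analysis.

The theorem also includes $x=0$, which is part of the conjecture in [1] but not of the theorems in [6, 7]. We do not recover Li's critical window.

Several ingredients are borrowed. Formula (1) below is from [1, 2]. Describing a walk by independent coordinates and restricting to typical displacements appear in [6, 9]. Counting an object that can occur at most once is the idea behind Martinsson's uncontested particles [7, 8], and detours from a fixed path are used in [9, 10]. Lemma 5 is the two-subcube argument of [7, Section 5]; see also [3].

We use Chernoff's bound in the following form [4, Corollary 2.3]: if $Y$ is binomial with mean $\lambda$, then $\mathbb P(|Y-\lambda|\ge\lambda/8)\le2e^{-\lambda/192}$.

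## 2. Timed walks and the easy half

From now on $\omega(v)$ is not reset, so all fitnesses are uniform. Walks may repeat vertices; paths may not.

For $a\ne b$ and an interval $I\subseteq[0,1]$, write $a\xrightarrow{I}b$ if there is a walk from $a$ to $b$ whose inner vertices have strictly increasing fitnesses, all in $I$. A shortest such walk is a path, so this event does not depend on $\omega(a)$ or $\omega(b)$. Its probability depends only on $n$, $d=|a-b|$ and the length $u$ of $I$. We denote it by $q_{n,d}(u)$. It is nondecreasing in $u$.

With $k=|v|$, we have $\mathbb P^\alpha(X\ge1)=q_{n,k}(1-\alpha)$. So we must show that $q_{n,k}(t)$ tends to $0$ for $t<\vartheta(x)$ and to $1$ for $t>\vartheta(x)$.

A *timed walk in $I$* is a walk $w_0,\dots,w_\ell$ together with times $t_1<\dots<t_\ell$ in $I$. The step to $w_i$ occurs at time $t_i$. Fix $w_0$, and define a measure $\mu$ on timed walks by summing over walks and integrating $dt_1\cdots dt_\ell$. A walk with $\ell$ steps thus has mass $u^\ell/\ell!$.

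Let $F_c\subset I$ be the set of times at which coordinate $c$ flips. Listing the times by coordinate only permutes the integration variables. Hence $\mu$ is a product measure on $(F_1,\dots,F_n)$. Each factor is Lebesgue measure on finite subsets of $I$, under which the $j$-element sets have mass $u^j/j!$. The sets of odd size have mass $\sinh u$, and those of even size have mass $\cosh u$. So the timed walks ending at a given vertex at distance $d$ have mass
$$m_d(u)=\sinh^d u\,\cosh^{n-d}u=\cosh^n u\,\tanh^d u. \tag{1}$$

A path $\pi$ from $a$ to $b$ with $\ell(\pi)$ inner vertices witnesses $a\xrightarrow{I}b$ with probability $u^{\ell(\pi)}/\ell(\pi)!$. Deleting its last step gives a walk with $\ell(\pi)$ steps to a neighbour of $b$. Therefore
$$\sum_{\pi}\frac{u^{\ell(\pi)}}{\ell(\pi)!}\le d\,m_{d-1}(u)+(n-d)\,m_{d+1}(u)\le M_d(u), \tag{2}$$
where
$$M_d(u):=(d+nu^2)\cosh^n u\,\tanh^{d-1}u .$$

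If $0<t<\vartheta(x)$, then $M_k(t)^{1/n}\to(\sinh t)^x(\cosh t)^{1-x}<1$. Hence $q_{n,k}(t)\le M_k(t)\to0$. The case $t=0$ follows by monotonicity. This proves the easy half.

## 3. Good timed walks

In this section and the next, $k/n\to x>0$ and $n$ is large. Implied constants may depend on $x$. Put
$$\tau=\vartheta(k/n),\qquad \delta=n^{-0.9},\qquad g(u)=\frac{\ln\cosh u}{\ln\cosh\tau}.$$
Then $\tau\to\vartheta(x)>0$, $\sinh\tau\le1$ and $m_k(\tau)=1$. The last identity gives
$$\cosh^n u=(\tanh\tau)^{-k\,g(u)}. \tag{3}$$
So for $u\le\tau$, the bound $M_d(u)$ is tiny once $d$ is well above $k\,g(u)$. This motivates condition (G2) below.

Call a set of times *separated* if any two of its elements differ by more than $\delta$. Consider timed walks from $0$ to $v$ in $(0,\tau-\delta)$, and put $t_0=0$. Call such a timed walk *good* if:

- **(G1)** every $F_c$ is separated;
- **(G2)** $|w_j-w_i|\ge k\,g(t_j-t_i)+\ln^2 n$ whenever $t_j-t_i>\delta$.

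**Lemma 1.** *The good timed walks have mass at least $e^{-O(n^{0.1})}$.*

*Proof.* **Step 1: the mass of (G1).** In an interval of length $u\le1$, the non-separated sets of size $j\ge2$ have mass at most
$$\frac1{j!}\binom j2\,2\delta u^{j-1}\le\delta\,\frac{u^{j-2}}{(j-2)!}.$$
Summing over $j$ of each parity, we find that the separated odd sets have mass at least $(1-\delta)\sinh u$, and the separated even sets at least $(1-\delta)\cosh u$. So the timed walks satisfying (G1) have mass at least
$$(1-\delta)^n\,m_k(\tau-\delta)=e^{-O(\delta n)}.$$
Here we used that $m_k(\tau)=1$ and that $(\ln m_k)'=O(n)$ on $[\tau-\delta,\tau]$.

Restrict $\mu$ to these timed walks and normalise it to a probability measure. The sets $F_c$ are independent under this measure. It remains to show that (G2) holds with probability $1-o(1)$.

**Step 2: a convexity inequality.** For $0\le u\le\tau$, put $p=\sinh u/\sinh\tau$ and $r=\min(p,1-p)$. We claim that
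$$g(u)\le p-r/4. \tag{4}$$
With $s=\sinh\tau\le1$, we have
$$g(u)=\frac{\ln(1+s^2p^2)}{\ln(1+s^2)}.$$
This is convex in $p\in[0,1]$, because $\ln(1+y^2)$ is convex on $[0,1]$. It equals $0$ at $p=0$ and $1$ at $p=1$. At $p=1/2$ it is at most $(s^2/4)/(s^2\ln2)<3/8$. Linear interpolation between these three points gives (4).

**Step 3: concentration.** Let $I\subseteq(0,\tau-\delta)$ be an interval of length $u\ge\delta/2$. Let $D(I)$ count the coordinates $c$ with $v_c=1$ and $F_c\subset I$.

Since $\sinh$ is convex and $\tau<1$, we have $\sinh(\tau-\delta)\le(1-\delta)\sinh\tau$. Hence $\delta/2\le p\le1-\delta$, and so $r\ge\delta/2$. By Step 1, each of the $k$ coordinates with $v_c=1$ is counted in $D(I)$ independently, with probability at least
$$\frac{(1-\delta)\sinh u}{\sinh(\tau-\delta)}\ge p.$$
Thus $D(I)$ stochastically dominates $B\sim\operatorname{Bin}(k,p)$. Apply Chernoff's bound to whichever of $B$ and $k-B$ has mean $kr$, and then use (4). With probability at least $1-2e^{-k\delta/384}$,
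$$D(I)\ge kp-kr/8\ge k\,g(u)+k\delta/16. \tag{5}$$
As $k\delta$ has order $n^{0.1}$, with probability $1-o(1)$ the bound (5) holds for all of the $O(n^2)$ such open intervals with endpoints in $\frac1n\mathbb Z$.

Assume this, and let $t_j-t_i>\delta$. Then $(t_i,t_j)$ contains one of these intervals $I$ with length at least $t_j-t_i-2/n$. Every coordinate counted by $D(I)$ flips an odd number of times between $w_i$ and $w_j$. Since $g'=O(1)$,
$$|w_j-w_i|\ge D(I)\ge k\,g(t_j-t_i)-O(1)+k\delta/16 .$$
This implies (G2). ∎

## 4. Paths without shortcuts

Set $\omega(0)=0$, which does not affect the events $0\xrightarrow{I}v$. Let $\gamma=(w_0,\dots,w_\ell)$ be an accessible path from $0$ to $v$. We view it as a timed walk with $t_i=\omega(w_i)$.

For $j\ge i+2$, an *$(i,j)$-shortcut* of $\gamma$ is a path from $w_i$ to $w_j$ whose inner vertices, if any, lie off $\gamma$ and have increasing fitnesses in $(t_i,t_{j-1})$. The upper limit is $t_{j-1}$ rather than $t_j$: a shortcut enters $w_j$ from a less fit vertex than $\gamma$ does.

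**Lemma 2.** *Almost surely, at most one accessible path from $0$ to $v$ has no shortcut.*

*Proof.* Almost surely all fitnesses are distinct. Follow two different accessible paths $\gamma$ and $\gamma'$ backwards from $v$ until they part. Say this happens at $w_j$, whose predecessor is $w_{j-1}$ on $\gamma$ and $z$ on $\gamma'$. By symmetry we may assume $\omega(z)<t_{j-1}$.

Let $w_i$ be the last vertex of $\gamma'$ before $w_j$ that lies on $\gamma$. Then $t_i\le\omega(z)<t_{j-1}$, so $j\ge i+2$. The part of $\gamma'$ from $w_i$ to $w_j$ is a shortcut of $\gamma$. ∎

**Lemma 3.** *For large $n$, every good timed walk is a path. Given that $\omega(w_i)=t_i$ for all $i$, it has no shortcut with probability at least $1/10$.*

*Proof.* For $i<j$ write $d=|w_j-w_i|$. Call the pair $(i,j)$ *near* if $t_j-t_i\le\delta$, and *far* otherwise. Near pairs have $d=j-i$ by (G1), and far pairs have $d>0$ by (G2). So the walk is a path.

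The fitnesses off the path remain independent and uniform. By (2), an $(i,j)$-shortcut therefore exists with probability at most $M_d(t_{j-1}-t_i)$. We sum over pairs. All estimates below are uniform over good timed walks.

*Far pairs.* Put $u=t_j-t_i\le\tau$. By (3), (G2) and $\tanh\tau\le2^{-1/2}$,
$$M_d(t_{j-1}-t_i)\le M_d(u)\le2n\,(\tanh\tau)^{d-1-k\,g(u)}\le2n\cdot2^{-(\ln^2n-1)/2}.$$
By (G1), $\ell\le n(1+1/\delta)<n^2$. So there are at most $n^4$ pairs, and the far pairs contribute $o(1)$ in total.

*Near pairs.* Here $j=i+d$ with $d\ge2$. Put $u=t_{i+d-1}-t_i\le\delta$. Since $n\delta^2\to0$, $\cosh u\le e^{u^2/2}$ and $\tanh u\le u$,
$$M_d(u)\le(1+o(1))\,d\,u^{d-1},$$
uniformly in $d$. For $d=2$, the sum in (2) includes a term $u$ for the path $w_i,w_{i+1},w_{i+2}$, which is not a shortcut. Removing it improves the bound for $d=2$ to $(1+o(1))u$.

For each $d$ we have $\sum_i(t_{i+d-1}-t_i)\le(d-1)\tau$, because each gap between consecutive times is counted at most $d-1$ times. So the near pairs contribute at most
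$$(1+o(1))\Big(\tau+\tau\sum_{d\ge3}d(d-1)\delta^{d-2}\Big)=\tau+o(1).$$

Since $\tau<0.89$, the probability of a shortcut is at most $0.9$ for large $n$. ∎

**Proposition 4.** *If $k/n\to x>0$, then $q_{n,k}(\vartheta(k/n))\ge e^{-O(n^{0.1})}$.*

*Proof.* Let $N$ count the accessible paths from $0$ to $v$ that are good and have no shortcut. By Lemma 2, $N\le1$ almost surely. If $N=1$, then $0\xrightarrow{(0,\tau)}v$. For any fixed path, the fitnesses $\omega(w_1),\dots,\omega(w_\ell)$ have joint density $1$. Hence, by Lemma 3,
$$q_{n,k}(\tau)\ge\mathbb EN=\int_{\text{good}}\mathbb P\big(\text{no shortcut}\mid\omega(w_i)=t_i\text{ for all }i\big)\,d\mu\ge\frac{\mu(\text{good})}{10}.$$
Now apply Lemma 1. ∎

## 5. Amplification

**Lemma 5.** *Let $k\ge3$, let $t,\varepsilon>0$ satisfy $t+2\varepsilon\le1$, and put $q=q_{n-2,k-2}(t)$. Then*
$$q_{n,k}(t+2\varepsilon)\ge\mathbb P\big(\operatorname{Bin}(k,\varepsilon^2)\ge2\big)\cdot q\,(2-q).$$

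*Proof.* Let $e_1,\dots,e_n$ be the unit vectors. For each $c$ with $v_c=1$, reveal the fitnesses of $e_c$ and $v-e_c$. These $2k$ vertices are distinct. Call $c$ *useful* if
$$\omega(e_c)\in(0,\varepsilon)\qquad\text{and}\qquad\omega(v-e_c)\in(t+\varepsilon,t+2\varepsilon).$$
The number of useful coordinates is $\operatorname{Bin}(k,\varepsilon^2)$.

Suppose there are at least two, and let $i,j$ be the first two. The subcube $\{z:z_i=1,z_j=0\}$ has dimension $n-2$. Its only revealed vertices are $e_i$ and $v-e_j$, which are at distance $k-2$. So with conditional probability $q$ we have $e_i\xrightarrow{(\varepsilon,t+\varepsilon)}v-e_j$ inside this subcube, and then $0\xrightarrow{(0,t+2\varepsilon)}v$.

The disjoint subcube $\{z:z_i=0,z_j=1\}$ gives a second, independent attempt. At least one succeeds with probability $q(2-q)$. ∎

### Proof of the theorem

Fix $t$ with $\vartheta(x)<t\le1$. We show that $q_{n,k}(t)\to1$.

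**The case $x>0$.** Put
$$R=\lceil n^{0.2}\rceil,\qquad\varepsilon=n^{-0.3},\qquad n'=n-2R,\qquad k'=k-2R,\qquad\tau'=\vartheta(k'/n').$$
Then $k'/n'\to x$ and $\tau'+2R\varepsilon\to\vartheta(x)<t$. For $0\le h\le R$ let
$$f_h=q_{n'+2h,\,k'+2h}(\tau'+2h\varepsilon).$$
For large $n$ we have $q_{n,k}(t)\ge f_R$. Proposition 4 gives $f_0\ge e^{-O(n^{0.1})}$. Since $k'\varepsilon^2\to\infty$, Lemma 5 gives
$$f_{h+1}\ge(1-o(1))\,f_h(2-f_h),$$
uniformly in $h$. Fix $\beta\in(0,1)$. For large $n$:

- if $f_h\le1-\beta$, then $f_{h+1}\ge(1+\beta/2)f_h$;
- if $f_h>1-\beta$, then $f_{h+1}\ge(1-o(1))(1-\beta^2)>1-\beta$.

As $(1+\beta/2)^Rf_0\to\infty$, it follows that $f_R>1-\beta$ for large $n$. Hence $q_{n,k}(t)\to1$.

**The case $x=0$.** Choose $\rho\in(0,1)$ with $\vartheta(\rho)<t/3$. Split $(0,t)$ into consecutive intervals $I_1,I_2,I_3$ of length $t/3$. Fix $K$, and take $K$ distinct vertices $z$ with $|z|=\lfloor\rho n\rfloor$. Each is at distance $(\rho+o(1))n$ from both $0$ and $v$.

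By the previous case, with probability $1-o(1)$ all of them satisfy $0\xrightarrow{I_1}z$ and $z\xrightarrow{I_3}v$. With probability $1-(1-t/3)^K$, at least one has $\omega(z)\in I_2$. If both events occur, concatenation gives $0\xrightarrow{(0,t)}v$. So $\liminf q_{n,k}(t)\ge1-(1-t/3)^K$, and we let $K\to\infty$.

**The unconditional limits.** By bounded convergence,
$$\mathbb P(X\ge1)=\int_0^1q_{n,k}(1-\alpha)\,d\alpha\to1-\vartheta(x).$$
Taking $x=1$ gives the limit for $v=(1,\dots,1)$.

For $x=1/2$, the convergence holds along every sequence with $k/n\to1/2$. It is therefore uniform over $|k-n/2|\le n^{2/3}$. A uniformly random $v$ has $|v|$ in this range with probability $1-o(1)$, so in that case the limit is $1-\vartheta(1/2)=1-\frac12\ln(2+\sqrt5)$. ∎

## 6. The first-passage form

Martinsson also states the theorem in an equivalent first-passage form [7, Theorem 1.6]. It follows from our theorem by his coupling, which was not needed above. We recall the argument for completeness.

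Give the vertices independent costs $\xi(w)$, uniform on $(0,1)$. Let $T(w)$ be the least cost of a path from $0$ to $w$, not counting $0$. Let $T'(v)$ be the least cost of a path from $0$ to $v$, counting neither end. Define $\omega(w)=T(w)\bmod1$.

Dijkstra's algorithm reveals the costs one at a time, and it determines $T(w)-\xi(w)$ before revealing $\xi(w)$. So the $\omega(w)$ with $w\ne0$ are independent and uniform.

Let $0<t\le1$. If $T'(v)<t$, then on the inner vertices of an optimal path $\omega=T$ is increasing and less than $t$. Conversely, $T=\omega$ along any accessible path from $0$. This follows by induction, since $T(w_i)<T(w_{i-1})+1<\omega(w_i)+1$. Hence $T'(v)<t$ if and only if $0\xrightarrow{(0,t)}v$.

Therefore $T'(v)\to\vartheta(x)$ in probability, for every $x\in[0,1]$.
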